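\documentclass[abstracton,numbers=noendperiod]{scrartcl}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NC}{\mathcal{N}_{C/\PP^7}}
\newcommand{\grd}[2]{\mathfrak{g}^{#1}_{#2}}
\newcommand{\wtwo}{\bigwedge\nolimits^2}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title{An elementary treatment of the normal bundle of canonical genus $8$ curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We give a short proof of Bruns's theorem that a canonical curve of genus $8$
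  has stable normal bundle exactly when it carries no $\grd27$. The proof needs
  neither Mukai's linear section theorem nor the Narasimhan--Seshadri theorem.
  Bruns also states that the bundle is polystable exactly when the curve is not
  tetragonal. We show that this is false as stated, and prove it with
  ``semistable'' in place of ``polystable''.
\end{abstract}

\section{Introduction}

The normal bundle of a canonical curve $C\subset\PP^{g-1}$ depends only on $C$,
so its stability should reflect the linear series on the curve. Aprodu, Farkas
and Ortega \cite{AFO16} showed that it is unstable for tetragonal curves of genus
at least $6$, and stable for all other curves of genus $7$. They conjectured
stability for the general curve of each genus $g\geq7$. Coskun, Larson and Vogt
\cite{CLV22} proved semistability for these general curves, which gives stability
when $g\equiv1,3\pmod 6$. We refer to \cite{CLV26} for a survey.

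The conjecture in genus $8$ is a theorem of Bruns \cite{Bru17}, who also
determined which curves have stable normal bundle. We give a simpler proof of his
theorem and correct one of its assertions. Curves are smooth, projective and
defined over $\CC$. A curve is called \emph{tetragonal} if it has a $\grd14$,
possibly with base points.

\begin{theorem}\label{thm:main}
  Let $C\subset\PP^7$ be a canonical curve of genus $8$.
  \begin{enumerate}[label=\textup{(\roman*)}]
  \item If $C$ has no $\grd27$, then $\NC$ is stable.
  \item If $C$ has a $\grd27$ and is not tetragonal, then $\NC$ is semistable but
    not polystable.
  \item If $C$ is tetragonal, then $\NC$ is not semistable.
  \end{enumerate}
  Thus stability is equivalent to the absence of a $\grd27$, and semistability to
  the absence of a $\grd14$.
\end{theorem}

Besides standard tools, the proof uses two facts about a curve of genus $8$: it
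has a $\grd15$ \cite[Chapter V]{ACGH85}, and if it is tetragonal then it has a
$\grd27$ \cite[Lemma 3.8]{Muk93}.

Bruns obtains (i) in four steps. Mukai's theorem that $C$ is a linear section of
$G(2,6)$ identifies a twist of $\NC$ with the exterior square of a rank $4$
bundle. This rank $4$ bundle is shown to be stable. Hermite--Einstein metrics, or
the Narasimhan--Seshadri theorem, then make $\NC$ polystable. Finally, direct
summands are excluded rank by rank.

In Section \ref{sec:general} we replace the first step by a direct check that one
determinant map is injective, and we drop the second and third. They can be
dropped because self-duality and a count of Euler characteristics handle
arbitrary subbundles as easily as direct summands. What we keep is proved in
full, but much of it is not new. The rank $2$ bundle $E$ and the study of its
determinant map are due to Mukai \cite{Muk93}. The self-duality, the sequence
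\eqref{eq:main}, the bounds in Lemma \ref{lem:bounds}, the statement of Lemma
\ref{lem:vanishing} and the closing count of sections come from
\cite[Section 2]{Bru17}. The use of quadrics in Lemma \ref{lem:vanishing} goes
back to \cite{AFO16}.

In Section \ref{sec:net} we prove (ii) with the base point free pencil trick.
This replaces the complete intersection models of Ide and Mukai \cite{IM03} used
by Bruns. It also covers a $\grd27$ that is a theta characteristic, a case which
those complete intersections leave out. Part (iii) is known from \cite{AFO16},
and the appendix gives the short argument.

\begin{remark}\label{rem:correction}
  The second assertion of \cite[Theorem 1.2]{Bru17} is that polystability of $\NC$
  is equivalent to the absence of a $\grd14$. Every curve in case (ii) is a
  counterexample. Such curves exist: the curves with a $\grd27$ include a divisor
  in $\mathcal M_8$ \cite{EH89}, of dimension $20$, and the tetragonal locus has
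  dimension $19$.

  The error is the splitting \cite[(3.1)]{Bru17}, in which the $\grd27$ appears as
  a direct summand of $\NC(-1)$. It is deduced from self-duality, which had been
  established only for curves without a $\grd27$. Lemma \ref{lem:noquotient}
  below, which can be read directly after Section \ref{subsec:facts}, shows that
  there is no such summand.
\end{remark}

\section{Stability of the normal bundle on curves without a $\grd27$}
\label{sec:general}

\subsection{Facts about canonical curves of genus $8$}
\label{subsec:facts}

Let $C\subset\PP^7$ be a canonical curve of genus $8$. Write $\omega=\omega_C$ and
\[
  N=\NC(-1).
\]
By the Euler sequence, $N^\vee$ is the subbundle of $H^0(\omega)\otimes\OO_C$
formed by the tangent hyperplanes, so its fibre at $p$ is $H^0(\omega(-2p))$. The
quotient is the bundle of first principal parts of $\omega$, of degree $14+28$.
Hence $N$ has rank $6$, degree $42$ and slope $7$. Since
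\[
  \chi(F)=\deg F-7\rk F
\]
for every sheaf $F$ on $C$, a bundle of slope $7$ is stable precisely when all
its nonzero proper subbundles have $\chi<0$.

\begin{lemma}\label{lem:series}
  If $C$ is not tetragonal, it has no $\grd26$ and no $\grd38$. Consequently every
  $\grd15$, $\grd27$ and $\grd39$ on $C$ is complete and base point free.
\end{lemma}
\begin{proof}
  No smooth plane curve has genus $8$, so a $\grd26$ cannot embed $C$. Some
  effective divisor of degree $2$ would therefore impose at most one condition on
  it, leaving a $\grd14$. The residual series of a $\grd38$ contains a $\grd26$.
  The last statement follows by subtracting a point.
\end{proof}

For a vector bundle $E$, let $M_E$ be the kernel of $H^0(E)\otimes\OO_C\to E$, and
put $Q_E=M_E^\vee$. Then $H^0(M_E)=0$ and $Q_E$ is globally generated. If $E$ is
globally generated, then $\det Q_E=\det E$ and the fibre of $M_E$ at $p$ is
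$H^0(E(-p))$.

\subsection{The kernel bundle of a $\grd39$}

For the remainder of Section \ref{sec:general}, suppose that $C$ has no $\grd27$.
In particular $C$ is not tetragonal. Fix a $\grd15$ with line bundle $\zeta$, let
$\eta=\omega\otimes\zeta^{-1}$ be the residual $\grd39$, and set
\[
  A=M_\eta\otimes\eta,\qquad B=A^\vee\otimes\omega=Q_\eta\otimes\zeta .
\]
Both bundles have rank $3$, with $\chi(A)=-3$ and $\chi(B)=3$.

\begin{lemma}\label{lem:bounds}
  Every nonzero subsheaf of $A$ has $\chi\leq-3$. A subsheaf of $B$ has
  $\chi\leq-1$ if its rank is $1$, and $\chi\leq0$ if its rank is $2$.
\end{lemma}
\begin{proof}
  It suffices to treat subbundles. Let $G\subset M_\eta$ be a subbundle of rank
  $r\geq1$. Its dual is globally generated, hence generated by $r+1$ general
  sections, and this gives an exact sequence
  \[
    0\to G\to\OO_C^{\oplus(r+1)}\to\det G^\vee\to0 .
  \]
  As $H^0(G)=0$, we have $h^0(\det G^\vee)\geq r+1$. So $\deg G\leq-5,-8,-9$ for
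  $r=1,2,3$ respectively, and $\chi(G\otimes\eta)=\deg G+2r\leq-3,-4,-3$. A
  subbundle of $B$ of rank $3-r$ is the annihilator of such a $G\otimes\eta$, and
  has Euler characteristic $3+\chi(G\otimes\eta)$.
\end{proof}

\subsection{The normal bundle as an exterior square}

Extensions
\begin{equation}\label{eq:E}
  0\to\zeta\to E\to\eta\to0
\end{equation}
are classified by $H^1(\zeta\otimes\eta^{-1})=H^0(\eta^2)^\vee$. For the class
$\varepsilon$, the coboundary $H^0(\eta)\to H^1(\zeta)=H^0(\eta)^\vee$ is the
bilinear form $(s,t)\mapsto\varepsilon(st)$. Since $h^0(\eta^2)=11$ and
$\dim\Sym^2H^0(\eta)=10$, we can choose $\varepsilon\neq0$ with zero coboundary.
Then \eqref{eq:E} does not split, and $E$ is globally generated with $h^0(E)=6$
and $\det E=\omega$.

Taking kernel bundles in \eqref{eq:E} gives
$0\to\zeta^{-1}\to M_E\to M_\eta\to0$. As $\wtwo M_\eta=Q_\eta\otimes\eta^{-1}$,
the bundle $W=(\wtwo M_E)\otimes\omega$ is an extension
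\begin{equation}\label{eq:main}
  0\to A\to W\to B\to0 .
\end{equation}
It has rank $6$ and slope $7$. The wedge product with values in
$\bigwedge^4M_E=\omega^{-1}$ gives
\begin{equation}\label{eq:dual}
  W\cong W^\vee\otimes\omega .
\end{equation}

\begin{proposition}\label{prop:iso}
  We have $W\cong N^\vee\otimes\omega$.
\end{proposition}
\begin{proof}
  The determinant map $\wtwo H^0(E)\to H^0(\omega)$ restricts to maps
  \[
    \lambda_p\colon\wtwo H^0(E(-p))\to H^0(\omega(-2p)),\qquad p\in C,
  \]
  and so defines a homomorphism $\lambda\colon\wtwo M_E\to N^\vee$. The two bundles
  have the same rank and degree, so it is enough to show that $\ker\lambda=0$.

  First, $\lambda_p$ kills no nonzero decomposable vector $s\wedge t$. Otherwise
  $s$ and $t$ lie in a line subbundle $L\subset E$ with $h^0(L(-p))\geq2$, so that
  $\deg L\geq6$. Then $L\to\eta$ is nonzero, and it is not an isomorphism because
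  \eqref{eq:E} does not split. The degrees of $L$ and $E/L$ are therefore $(6,8)$,
  $(7,7)$ or $(8,6)$. As $C$ has no $\grd27$ and no $\grd38$, we get
  $h^0(E)\leq5$, which is false.

  Now suppose $\ker\lambda\neq0$, and choose a line subbundle $J$ of $\wtwo M_E$
  inside it. No nonzero vector $v$ in a fibre of $J$ is decomposable, that is,
  $v\wedge v\neq0$. Hence $J^2\cong\omega^{-1}$, and $J\otimes\omega\subset W$ is a
  line bundle with $\chi=0$. By \eqref{eq:main} it embeds in $A$ or in $B$,
  contrary to Lemma \ref{lem:bounds}.
\end{proof}

\subsection{Proof of stability}

\begin{lemma}\label{lem:vanishing}
  We have $H^0(W\otimes\zeta^{-1})=0$.
\end{lemma}
\begin{proof}
  The image of $C$ in $\PP^3$ under $|\eta|$ lies on no quadric. Indeed, the two
  rulings (which coincide for a cone) would cut out pencils whose degrees add up
  to at most $9$. So $H^0(A)$, the kernel of
  $H^0(\eta)\otimes H^0(\eta)\to H^0(\eta^2)$, equals $\wtwo H^0(\eta)$. Thus
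  $h^0(A)=6$ and $h^0(B)=h^1(A)=9$, whence $h^0(W)\leq15$.

  Proposition \ref{prop:iso} identifies $H^0(W)$ with
  $H^0(N^\vee\otimes\omega)\subset H^0(\omega)\otimes H^0(\omega)$. This space
  contains the symmetric tensor of every quadric through $C\subset\PP^7$, because
  the differential of the quadric at $p\in C$ vanishes on the tangent line. These
  quadrics form a space of dimension at least $36-21=15$, so they make up all of
  $H^0(W)$.

  Let $D\in|\zeta|$. A section of $W(-D)$ is then a quadric through $C$ whose
  tensor lies in $H^0(\omega)\otimes H^0(\omega(-D))$. By symmetry it lies in
  $\Sym^2H^0(\omega(-D))\cong\Sym^2H^0(\eta)$, so it is zero by the first
  sentence of the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\,(i)]
  By Proposition \ref{prop:iso} we must show that $W$ is stable. Suppose that $F$
  is a nonzero proper subbundle with $\chi(F)\geq0$. By \eqref{eq:dual},
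  $(W/F)^\vee\otimes\omega$ is also a subbundle of $W$, of rank $6-\rk F$ and with
  the same Euler characteristic as $F$. So we may assume $\rk F\leq3$.

  If $F\cap A\neq0$, the image of $F$ in $B$ has rank at most $2$, and Lemma
  \ref{lem:bounds} gives $\chi(F)\leq-3$. Hence $F$ embeds in $B$. Put
  $T=Q_\eta/(F\otimes\zeta^{-1})$. Lemma \ref{lem:vanishing} gives
  $H^0(F\otimes\zeta^{-1})=0$, and $H^0(\eta)^\vee$ embeds in $H^0(Q_\eta)$, so
  \[
    h^0(T)\geq h^0(Q_\eta)\geq4 .
  \]
  By Lemma \ref{lem:bounds} there are only two possibilities. Either $F$ has rank
  $2$, has $\chi(F)=0$ and is saturated in $B$, and then $T$ is a line bundle of
  degree $5$. Or $F$ has rank $3$, and then $T$ is a torsion sheaf of length
  $3-\chi(F)\leq3$. In both cases $h^0(T)\leq3$, a contradiction.
\end{proof}

\section{Semistability of the normal bundle on curves with a $\grd27$}
\label{sec:net}

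In this section $C$ is not tetragonal. Every $\grd27$ on $C$ is base point free
by Lemma \ref{lem:series}, and since $7$ is prime it maps $C$ birationally onto a
plane septic. Let $\alpha$ be a $\grd27$, let $\beta=\omega\otimes\alpha^{-1}$ be
the residual $\grd27$, and put $U=H^0(\alpha)$. We allow $\alpha\cong\beta$.

\begin{lemma}\label{lem:tensor}
  The bundle $Q_\alpha\otimes Q_\beta$ is semistable of slope $7$.
\end{lemma}
\begin{proof}
  A quotient line bundle of $Q_\alpha$ or $Q_\beta$ is globally generated and
  nontrivial, hence of degree at least $5$. So both bundles are stable of slope
  $7/2$. In place of the general theorem on tensor products, we can use the usual
  argument for orthogonal bundles (cf.\ \cite{Ram81}).

  Suppose $F\subset Q_\alpha\otimes Q_\beta$ is semistable of slope greater than
  $7$. Then $\Hom(F,F^\vee\otimes\omega)=0$. So the determinant, a quadratic form
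  on $Q_\alpha\otimes Q_\beta$ with values in $\omega$, vanishes on $F$. A linear
  space of tensors of rank at most one has a common left or right factor. Hence
  $F$ lies in $J\otimes Q_\beta$ or in $Q_\alpha\otimes J$ for a line subbundle $J$
  of the other factor. This is impossible, since these bundles are stable of slope
  less than $7$.
\end{proof}

\begin{proposition}\label{prop:filtration}
  There is a homomorphism $N\to Q_\alpha\otimes Q_\beta$ whose kernel $P$ is an
  extension
  \[
    0\to L\to P\to\alpha^{\oplus e}\to0 ,
  \]
  where $L$ is a line bundle of degree $7$ and $e=h^0(\alpha^2)-6$.
\end{proposition}
\begin{proof}
  We apply the pencil trick to all the pencils $|\alpha(-p)|$ at once. Let
  $\pi\colon C\times C\to C$ be the first projection and $\Delta$ the diagonal. The
  evaluation maps of these pencils form a homomorphism
  \[
    s\colon\pi^*M_\alpha\to(\OO_C\boxtimes\alpha)(-\Delta).
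  \]
  Its zero scheme $Z$ meets $\{p\}\times C$ in the base scheme of $|\alpha(-p)|$.
  This base scheme is empty for general $p$, because $|\alpha|$ is birational. It
  always has length at most $1$, because $C$ has no $\grd14$. So $\pi$ maps $Z$
  isomorphically onto a divisor $\Gamma$ on $C$. If $a_1,a_2$ are the two
  pullbacks of $c_1(\alpha)$, then $a_1a_2=49$, $a_i^2=0$, $a_i\Delta=7$ and
  $\Delta^2=-14$. Therefore
  \[
    \deg\Gamma=c_2\big((Q_\alpha\boxtimes\alpha)(-\Delta)\big)
    =(a_1+a_2-\Delta)(a_2-\Delta)=14 .
  \]

  Twist the Koszul complex of $s$ by $(\alpha\boxtimes\alpha)(\Delta)$. Since
  $\alpha\otimes M_\alpha=Q_\alpha$, the result is
  \[
    0\to\OO(2\Delta)\to(Q_\alpha\boxtimes\alpha)(\Delta)
    \to\mathcal I_Z\otimes(\alpha\boxtimes\alpha^2)\to0 .
  \]
  Relative Serre duality gives $R^1\pi_*\OO(2\Delta)=N$ and
  $R^1\pi_*\big((\OO_C\boxtimes\alpha)(\Delta)\big)=Q_\beta$. Also
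  $H^0(\alpha(p))=U$ for every $p$, as $C$ has no $\grd38$. Pushing forward thus
  yields an exact sequence
  \[
    \alpha\otimes M_\alpha\otimes U\xrightarrow{\;1\otimes m\;}\alpha\otimes H
    \to N\to Q_\alpha\otimes Q_\beta .
  \]
  Here $H$ is the kernel of the map
  $\rho\colon H^0(\alpha^2)\otimes\OO_C\to\OO_\Gamma$ given by restriction to $Z$,
  and $m$ is multiplication of sections.

  The plane septic lies on no conic, so we may write
  $H^0(\alpha^2)=\Sym^2U\oplus\CC^e$. At $p$, the image of $m$ consists of the
  conics through the image of $p$. In other words, the image of $m$ is the kernel
  of $\Sym^2U\otimes\OO_C\to\alpha^2$. It follows that
  \[
    P\otimes\alpha^{-1}\cong H/\operatorname{im}m
    \cong\ker\big(\alpha^2\oplus\OO_C^{\oplus e}\xrightarrow{\;\rho\;}\OO_\Gamma\big).
  \]
  The first summand already maps onto $\OO_\Gamma$, because $\Sym^2U$ has no base
  points. This proves the claim with $L=\alpha^3(-\Gamma)$, of degree $21-14=7$.
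\end{proof}

The line bundle $L$ does not split off. The proof uses the symmetry of the kernel
of a Gaussian map in its two arguments (cf.\ \cite{Wah90}).

\begin{lemma}\label{lem:noquotient}
  If $C$ is not tetragonal, then $\Hom(N,L)=0$ for every line bundle $L$ of degree
  $7$.
\end{lemma}
\begin{proof}
  Let $x=(x_1,\dots,x_n)$ be a basis of $H^0(L)$. We have $n\leq3$ by Lemma
  \ref{lem:series}. A section of $N^\vee\otimes L\subset H^0(\omega)\otimes L$ is a
  tensor $\sum w_i\otimes x_i$ such that, for every $p$, the form $\sum x_i(p)w_i$
  vanishes twice at $p$. In a local coordinate and local trivializations, this
  says $\sum x_iw_i=\sum x_iw_i'=0$. Differentiating the first equation, we find
  \[
    \sum x_iw_i=\sum x_i'w_i=0 .
  \]
  If $n\leq2$, then $x$ and $x'$ span $\CC^n$ at a general point, so all $w_i$
  vanish.

  Let $n=3$, so that $x$ maps $C$ birationally onto a plane septic. If the $w_i$
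  are not all zero, the equations say that $(w_1:w_2:w_3)$ is the Gauss map
  $\gamma$ of this septic. Hence $\deg\gamma^*\OO(1)\leq\deg\omega=14$.

  On the other hand, $\gamma$ is given by the sections $x_ix_j'-x_jx_i'$ of
  $\omega\otimes L^2$, a bundle of degree $28$. Their common order of vanishing at
  $p$ is $m_p-1$, where $m_p$ is the multiplicity of the branch at $p$. The sum
  $\sum_p(m_p-1)$ is at most the total $\delta$-invariant of the septic, which is
  $15-8=7$. So $\deg\gamma^*\OO(1)\geq21$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\,(ii)]
  The bundle $P$ is an iterated extension of line bundles of degree $7$, so all
  its subsheaves have $\chi\leq0$. By Lemma \ref{lem:tensor} the same holds for
  $N/P\subset Q_\alpha\otimes Q_\beta$, and hence for $N$. Thus $N$ is semistable.

  Suppose $N$ were a direct sum of stable bundles of slope $7$. Its subsheaf $L$
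  would map nontrivially to one of them, hence isomorphically. Then $L$ would be a
  quotient of $N$, contrary to Lemma \ref{lem:noquotient}.
\end{proof}

\appendix
\section{The normal bundle of tetragonal curves}

We recall in our notation the argument of \cite[Proposition 3.2]{AFO16}, which
uses the scroll swept out by a pencil.

\begin{proof}[Proof of Theorem \ref{thm:main}\,(iii)]
  Let $\xi$ be a pencil of minimal degree $d\in\{3,4\}$. It is complete and base
  point free, so $M_\xi=\xi^{-1}$. The line bundle $\tau=\omega\otimes\xi^{-1}$ has
  degree $14-d$ and $h^0(\tau)=9-d$. Hence $M_\tau$ has rank $8-d$ and degree at
  least $d-14$. The multiplication maps
  \[
    H^0(\xi(-p))\otimes H^0(\tau(-p))\to H^0(\omega(-2p))
  \]
  are injective, since the first factor has dimension one. So
  $M_\xi\otimes M_\tau$ is a subsheaf of $N^\vee$, of slope at least
  \[
    -d-\frac{14-d}{8-d}\geq-\frac{13}{2}>-7=\mu(N^\vee).\qedhere
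  \]
\end{proof}

\end{document}
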